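\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thr}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
\newtheorem{ques}[prop]{Question}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}

\title{Box and Nabla Products that are $D$-Spaces in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is $D$ if, however an open neighborhood is assigned to each point, the neighborhoods assigned to some closed discrete set form a cover. Write $\square_n X_n$ for the box product and $\nabla_n X_n$ for its quotient mod finite. The following are proved in ZFC:

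(1) every box product of metrizable spaces, with any number of factors of any weight, is hereditarily $D$;

(2) if every $X_n$ has weight $\le\om_1$, then $\nabla_n X_n$ is hereditarily $D$, and $\square_n X_n$ is (hereditarily) $D$ exactly when its finite subproducts are; and

(3) $\square_n X_n$ is $D$ if each $X_n$ is compact and either scattered or of weight $\le \om_1$.

This answers two questions of Barriga-Acosta and Gartside. In contrast, it is \emph{consistent} that $\nabla X^\om$ is not $D$ for a first countable $X$ of size $\mathfrak c$, and that the countable box power of the double arrow space is not normal.
\end{abstract}

\maketitle

\section{Introduction}

We determine how much set theory is needed to make certain box and nabla products $D$-spaces. A \emph{neighbornet} on a space $X$ is a function $U$ giving each point $x$ an open neighborhood $U(x)$. Put $U(S)=\bigcup_{x\in S}U(x)$, and call $S$ a \emph{kernel} if $U(S)=X$. The space is $D$ when every neighbornet has a closed discrete kernel. The \emph{box product} $\square_i X_i$ has all products of open sets as a base. Identifying sequences in $\square_{n\in\om}X_n$ that agree at almost all (all but finitely many) coordinates gives the \emph{nabla product} $\nabla_n X_n$, with quotient map $q$. As usual, $\mathfrak d$ is the least size of a dominating family in $\om^\om$.

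The classical theorems on paracompactness of box products use axioms beyond ZFC. Kunen \cite{Ku} used the Continuum Hypothesis (CH) for compact scattered factors, Williams \cite{Wi} used $\mathfrak d=\om_1$ for compact factors of weight $\le\om_1$, and Roitman \cite{Ro} used $\mathfrak d=\mathfrak c$ for compact first countable factors. Property $D$ needs separate arguments, since Tsaban \cite{Ts} has constructed from CH a regular hereditarily Lindel\"of space which is not $D$. The closest earlier work is that of Barriga-Acosta and Gartside \cite{BG}, whose positive results concern four classes of factors. We take these in turn.

For metrizable $X$ of weight $\le\mathfrak d$, they proved that $\square X^\om$ is hereditarily $D$. In Section~\ref{ssec:metric} we remove both the bound on the weight and the bound on the number of factors (Theorem~\ref{th:metric}).

For $X$ of weight $\le\om_1$, they proved from $\mathfrak d=\om_1$ that $\nabla X^\om$ is hereditarily $D$, and that $\square X^\om$ is $D$ if $X$ is also compact. They obtained this in ZFC when $X$ is first countable or is $\om_1+1$, and asked if it always holds in ZFC \cite[Question~28]{BG}. In Section~\ref{ssec:small} we show that it does, and we replace compactness by a necessary and sufficient condition (Theorem~\ref{th:small}). The bound $\om_1$ cannot be raised in ZFC, by the examples in \cite{BG}. Section~\ref{sec:large} shows that an $\om_2$-Aronszajn tree is enough for a compact counterexample of weight $\om_2$.

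For scattered $X$, they proved that $\square X^\om$ is hereditarily $D$ if $X$ is hereditarily paracompact or has finite height. They asked whether $\square X^\om$ is $D$ for every compact scattered $X$, in ZFC or at least under CH \cite[Question~1]{BG}. Section~\ref{sec:sct} gives a positive answer in ZFC, for a class of compacta which also contains those of weight $\le\om_1$ (Theorem~\ref{th:sct}).

For first countable $X$ of size $\le\mathfrak c$, they proved that $\nabla X^\om$ is hereditarily $D$ under, for example, $\mathfrak d=\mathfrak c$. In Section~\ref{sec:first} we force a counterexample, so this statement is independent of ZFC (Theorem~\ref{th:first}). In the same model the box power of the double arrow space is not normal. Hence the conclusion of Roitman's theorem is also independent of ZFC; we know of no earlier model where it fails. We do not decide whether box products of \emph{compact} first countable spaces are $D$ in ZFC.

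All the positive results come from one criterion, which is developed in Section~\ref{sec:pre}.

\section{Preliminaries}\label{sec:pre}

Spaces are Tychonoff, factors of products are non-empty, and $n$ ranges over $\om$.

\subsection{Known Facts}\label{ssec:facts}
Closed subspaces of $D$-spaces are $D$, and so is every space which is a countable union of closed $D$-subspaces \cite{BW}.

For $S_n\sub X_n$ put $\nabla_n S_n=q[\prod_n S_n]$. Its topology as a subspace of $\nabla_n X_n$ is its own nabla topology, and it is closed if all the $S_n$ are closed. The sets $\nabla_n S_n$ with all $S_n$ open form a base. Every nabla product is a \emph{$P$-space}, that is, its $G_\delta$ sets are open. The $G_\delta$-modification $X_\delta$ of $X$ embeds as a closed subspace of $\nabla X^\om$. See \cite{Wi} for these facts.

If all $X_n$ are compact, then $q$ is a closed map \cite{Ku}, and $\square_n X_n$ is $D$ if and only if $\nabla_n X_n$ is $D$ \cite[Theorem~2]{BG}.

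\subsection{Locating a Point from Two Others}

\begin{de}
A statement about pairs $(a,b)$ holds \emph{near $x$} if there is a neighborhood $V$ of $x$ such that, for each $a\in V$, there is a neighborhood $V_a$ of $x$ with the statement true for all $b\in V_a$.
\end{de}

We use the following immediate consequences without comment. If a statement holds near $x$ and $x\in\overline A$, then it holds for some pair from $A$. In a $P$-space, countably many statements which each hold near $x$ hold simultaneously near $x$. If $\varphi_i$ holds near $x(i)$ for every $i$, then `$\varphi_i(a(i),b(i))$ for all $i$' holds near $x$ in the box product. With countably many factors, `$\varphi_n(a(n),b(n))$ for almost all $n$' then holds near $q(x)$ in the nabla product.

For a continuous pseudometric $\rho$, define the non-empty closed set
\[ N_\rho(a,b)=\{w:\rho(a,w)\le 2\rho(a,b)\}. \]
The second point supplies the radius. This is why no dominating family is needed in our positive results.

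\begin{lemma}\label{l:two}
If $V$ contains a $\rho$-ball around $x$, then $x\in N_\rho(a,b)\sub V$ holds near $x$.
\end{lemma}
\begin{proof}
Let the ball have radius $\varepsilon$. Take any $a$ with $r=\rho(a,x)<\varepsilon/5$. Take any $b$ with $\rho(b,x)<\varepsilon/5$, and also with $\rho(b,x)<r/2$ if $r>0$. Then $r\le2\rho(a,b)$, so $x\in N_\rho(a,b)$. Every $w\in N_\rho(a,b)$ has $\rho(x,w)\le r+2\rho(a,b)<\varepsilon$.
\end{proof}

\subsection{Building Closed Discrete Kernels}
We need bookkeeping that catches up on a final segment of \emph{every} limit ordinal. The idea is that of Davies \cite{Da}.

\begin{lemma}\label{l:book}
For each infinite cardinal $\kappa$ there is a function $h$ on $\kappa$, with $h(\eta)\in\eta^{<\om}$, such that every limit $\delta\le\kappa$ has a $\gamma<\delta$ with $[\gamma,\delta)^{<\om}\sub h[\delta]$.
\end{lemma}
\begin{proof}
We prove more, by induction on $\kappa$. Let $J$ be an interval of ordinals of type $\kappa$, and $S$ a set of at most $\kappa$ ordinals below $J$. Then there is an $h$ on $J$, with $h(\eta)\in\eta^{<\om}$, whose range contains $(S\cup J)^{<\om}$, and which has the stated property at all limits $\delta$ in $(\min J,\sup J]$.

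If $\kappa=\om$, list $(S\cup J)^{<\om}$ in type $\om$. Let $h(\eta)$ be the first unused sequence with all entries below $\eta$, or the empty sequence if there is none.

If $\kappa>\om$, cut $J$ into consecutive intervals $J_j$, for $j<\kappa$, of type $\kappa_j=\max(|j|,\om)<\kappa$. Write $S$ as an increasing union of sets $S_j$ with $|S_j|\le\kappa_j$. Define $h$ on $J_j$ by applying the inductive hypothesis to $J_j$ and $S_j\cup\bigcup_{i<j}J_i$. The range is as required. A limit $\delta$ in some $(\min J_j,\sup J_j]$ is handled by induction. Any other is the supremum of $\bigcup_{i<j}J_i$ for a limit $j\le\kappa$, and then $\gamma=\min J$ works.
\end{proof}

Fix a continuous map $\pi:Y\to Q$ whose fibers are $D$, and a neighbornet $U$ on $Y$. For a sequence $s=(E_\xi)_{\xi<\delta}$ of subsets of $Y$, put $U(s)=\bigcup_{\xi<\delta}U(E_\xi)$. Call $s$ a \emph{$U$-sequence} if each $E_\xi$ is non-empty, closed and discrete, and for some $y_\xi\in Q$,
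\[ E_\xi\sub \pi^{-1}(y_\xi)\setminus U(s\rest\xi)\sub U(E_\xi). \]
Given $d\notin U(s)$, we can extend $s$ by one more term containing $d$, because the closed set $\pi^{-1}(\pi(d))\setminus U(s)$ is $D$. If $\pi$ is one-to-one, a $U$-sequence is just a sequence of points, each lying outside the neighborhoods assigned to its predecessors.

The next criterion is in the line of Gruenhage's nearly good relations \cite{Gr} and Tkachuk's monotonically monolithic spaces \cite{Tk}. Here the families may depend on the construction so far, and the point $t$ which they locate need not be $x$.

\begin{prop}\label{pr:crit}
Suppose that a non-empty countable family $\N(s,a,b)$ of subsets of $Y$ is given for every $U$-sequence $s$ and all $a,b\in Q$, and that:
\begin{itemize}
\item[$(*)$] for every $U$-sequence $s$ of limit length $\delta$ and every $x\in Y\setminus U(s)$, there is a $t\in Y\setminus U(s)$ such that, for cofinally many $\xi<\delta$, the statement
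\[ t\in N\sub U(t)\ \text{ for some } N\in\N(s\rest\xi,a,b) \]
holds near $\pi(x)$.
\end{itemize}
Then $U$ has a closed discrete kernel. If $Q$ is a $P$-space, then $(*)$ is needed only for $\delta$ of uncountable cofinality.
\end{prop}
\begin{proof}
Enumerate each family as $\{N_k(s,a,b):k\in\om\}$. Take $h$ from Lemma~\ref{l:book} for an infinite $\kappa>|Y|$. We build a $U$-sequence $s$, stopping once it covers $Y$. At stage $\eta$, suppose $h(\eta)$ has length $k+3$ and begins with $\xi,\alpha,\beta$, and some $d\notin U(s\rest\eta)$ satisfies
\[ N_k(s\rest\xi,y_\alpha,y_\beta)\sub U(d). \]
Then choose $E_\eta$ to contain such a $d$. In all other cases extend arbitrarily. The terms are disjoint, so we stop at some $\theta<\kappa$.

\medskip
\noindent{\bf Claim:} if $\delta\le\theta$ and $x\notin U(s\rest\delta)$, then $\pi(x)\notin\overline{\{y_\xi:\xi<\delta\}}$.

Take a counterexample with $\delta$ least. Then $\pi(x)$ is not any $y_\xi$ with $\xi<\delta$, as those fibers are covered. By minimality it is not in the closure of a proper initial segment of $(y_\xi)_{\xi<\delta}$. Hence $\delta$ is a limit, of uncountable cofinality if $Q$ is a $P$-space, and $\pi(x)$ is in the closure of every final segment.

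Take $\gamma<\delta$ from Lemma~\ref{l:book} and $t\notin U(s\rest\delta)$ from $(*)$. There are $\xi,\alpha,\beta\in[\gamma,\delta)$ and $k\in\om$ with $t\in N_k(s\rest\xi,y_\alpha,y_\beta)\sub U(t)$. For some $\eta<\delta$, the sequence $h(\eta)$ has length $k+3$ and begins with $\xi,\alpha,\beta$. At that stage $t$ was a candidate for $d$. So $U(E_\eta)$ contains $N_k(s\rest\xi,y_\alpha,y_\beta)$, and hence contains $t$. This contradiction proves the claim.
\medskip

Now let $x\in Y$, and let $\xi$ be least with $x\in U(E_\xi)$. By the claim, some neighborhood of $x$ misses all the terms before $E_\xi$. The neighborhood $U(E_\xi)$ misses all the later terms, and $E_\xi$ is closed discrete. So the kernel $\bigcup_{\xi<\theta}E_\xi$ does not accumulate at $x$.
\end{proof}

We will read a countable ordinal off the length of a sequence. Write $\xi=\om_1\cdot\beta+r(\xi)$ with $r(\xi)<\om_1$. Since $r(\gamma+\alpha)\ge\alpha$ for countable $\alpha$, we have:
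\begin{equation}\label{eq:r}
\text{if $\operatorname{cf}\delta>\om$ and $\alpha<\om_1$, then $r(\xi)\ge\alpha$ for cofinally many $\xi<\delta$.}
\end{equation}

\section{Weight $\om_2$}\label{sec:large}

We first mark the limits of the results to follow. In ZFC, $\nabla(\om_2)^\om$ is not $D$. Indeed, on $(\om_2)_\delta$ every kernel of $\alpha\mapsto[0,\alpha]$ is unbounded, and so accumulates at an ordinal of cofinality $\om_1$.

The compact counterexamples in \cite[Section~3]{BG} have weight $\om_2$ only under CH. The argument of \cite[Proposition~17]{BG} adapts to a much weaker hypothesis. An $\om_2$-Aronszajn tree exists under CH, and also whenever $\om_2$ is not weakly compact in $L$ (see \cite{Mi}).

\begin{exa}\label{ex:tree}
Let $K=\{0,1\}^{\om_2}$. If there is an $\om_2$-Aronszajn tree, then $\square K^\om$ is not $D$.
\end{exa}
\begin{proof}
By Section~\ref{ssec:facts} it suffices to find a closed non-$D$ subspace of $K_\delta$. View $K_\delta$ as the product of $\om_2$ discrete spaces of size $\mathfrak c$, where a basic open set fixes countably many coordinates. The levels $T_\alpha$ of the tree have size $\le\om_1$, so $\prod_{\alpha<\om_2}(T_\alpha\cup\{\bot\})$ is a closed subspace. So is the set $F$ of its points $x$ such that $x(\alpha)<_T x(\beta)$ whenever $\alpha<\beta$ and $x(\beta)\neq\bot$.

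As the tree has no cofinal branch, each $x\in F$ is constantly $\bot$ from some least $\ell(x)<\om_2$ on. Let $D$ be a kernel of $U(x)=\{y\in F:y(\ell(x))=\bot\}$. Then $\ell[D]$ is unbounded. By closing off, find $\lambda<\om_2$ of cofinality $\om_1$ such that each node of height $<\lambda$ which is a value of a member of $D$ is a value of a member of $D'=\{d\in D:\ell(d)<\lambda\}$.

Pick $d\in D$ with $\ell(d)\ge\lambda$. Let $x$ agree with $d$ below $\lambda$ and be $\bot$ elsewhere. For each $\alpha<\lambda$, some member of $D'$ agrees with $x$ outside $(\alpha,\lambda)$. So $x\in\overline{D'}\setminus D'$, and $D$ is not closed discrete.
\end{proof}

\section{Metrizable; Small Weight}

\subsection{Metrizable}\label{ssec:metric}

\begin{thr}\label{th:metric}
For any family $(X_i)_{i\in I}$ of metrizable spaces, $\square_{i\in I}X_i$ is hereditarily $D$.
\end{thr}
\begin{proof}
Fix compatible metrics $\rho_i$, a subspace $Y$, and a neighbornet $U$ on $Y$. For $a,b\in Y$ put $N(a,b)=Y\cap\prod_i N_{\rho_i}(a(i),b(i))$. By Lemma~\ref{l:two}, $x\in N(a,b)\sub U(x)$ holds near each $x\in Y$. Apply Proposition~\ref{pr:crit} with $\pi$ the identity, $\N(s,a,b)=\{N(a,b)\}$ and $t=x$.
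\end{proof}

The sets $N(a,b)$ show that the box product is monotonically monolithic, so here the last step could also be taken from \cite{Tk}.

\subsection{Small Weight}\label{ssec:small}

\begin{thr}\label{th:small}
Suppose every $X_n$ has weight $\le\om_1$.

(a) $\nabla_n X_n$ is hereditarily $D$.

(b) $\square_n X_n$ is $D$ if and only if $\prod_{n<m}X_n$ is $D$ for every $m$. The same holds with `hereditarily $D$' in place of `$D$'.
\end{thr}
\begin{proof}
Embed each $X_n$ in $K=[0,1]^{\om_1}$. For $\alpha<\om_1$, pull a compatible metric on $[0,1]^\alpha$ back to a pseudometric $\rho_\alpha$ on $K$. Let $\mathcal B_\alpha$ be a countable base for the topology of $\rho_\alpha$, and abbreviate $N_{\rho_\alpha}$ to $N_\alpha$.

Let $\prod_n V_n$ be an open box around $x\in K^\om$. For all large $\alpha<\om_1$, every $V_n$ contains a $\rho_\alpha$-ball around $x(n)$. For such $\alpha$, Lemma~\ref{l:two} shows that near $q(x)$,
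\begin{equation}\label{eq:small}
x(n)\in N_\alpha(a(n),b(n))\sub V_n\quad\text{for almost all } n.
\end{equation}
We apply Proposition~\ref{pr:crit} twice, with $Q$ the $P$-space $\nabla K^\om$. Fix a representative for each point of $Q$. When $s$ has length $\xi$, let $\alpha=r(\xi)$.

For (a), let $Y\sub Q$ and let $\pi$ be the inclusion. Let the only member of $\N(s,a,b)$ be $Y\cap\nabla_n N_\alpha(a(n),b(n))$. By \eqref{eq:r} and \eqref{eq:small}, condition $(*)$ holds for every neighbornet, with $t=x$. So $Y$ is $D$.

For (b), let $Y\sub\square K^\om$ meet every fiber of $q$ in a $D$-space, and let $\pi=q\rest Y$. Let $\N(s,a,b)$ consist of the sets
\[ Y\cap\Big(\prod_{n<m}B_n\times\prod_{n\ge m}N_\alpha(a(n),b(n))\Big),\qquad m\in\om,\ B_n\in\mathcal B_\alpha. \]
Again $(*)$ holds with $t=x$: take $m$ beyond the exceptions in \eqref{eq:small}, and choose $B_n$ with $x(n)\in B_n\sub V_n$. So $Y$ is $D$.

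Each fiber of $q$ in $\square_n X_n$ is a countable union of closed copies of the spaces $\prod_{n<m}X_n$. If these are $D$, we may therefore take $Y=\square_n X_n$. If they are hereditarily $D$, we may take $Y$ to be any subspace. The converses hold because the finite products embed as closed subspaces.
\end{proof}

\section{Compact Scattered}\label{sec:sct}

Call a space \emph{weight-scattered} if each non-empty closed subset has a non-empty relatively open subset of weight $\le\om_1$. Scattered spaces and spaces of weight $\le\om_1$ are examples.

\begin{thr}\label{th:sct}
If every $X_n$ is compact and weight-scattered, then $\square_n X_n$ and $\nabla_n X_n$ are $D$.
\end{thr}

This cannot be improved to `hereditarily $D$', as the factor $\om_2+1$ shows. The proof combines Proposition~\ref{pr:crit} with a descent of ranks like that in Kunen's treatment of compact scattered spaces \cite{Ku}.

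Fix a compact weight-scattered $X$, and let $X^0=X$. While $X^\nu\ne\emptyset$, obtain $X^{\nu+1}$ from it by removing a non-empty relatively open set of weight $\le\om_1$. Take intersections at limits. By compactness, for each non-empty closed $C$ there is a largest $\nu$ such that $C$ meets $X^\nu$. Put $\hgt C=\nu$ and $\tp C=C\cap X^\nu$. The set $\tp C$ is compact and has weight $\le\om_1$.

Let $\F$ be a family of continuous maps $X\to[0,1]$. Write $[x]_\F$ for the set of points that $\F$ does not separate from $x$. An \emph{$\F$-cell} is a non-empty set $\bigcap_{j<m}f_j^{-1}[u_j,v_j]$, with $f_j\in\F$ and $u_j,v_j$ rational. It \emph{surrounds} $x$ if $u_j<f_j(x)<v_j$ for all $j$. We observe:
\begin{itemize}
\item[$(\dagger)$] if $V$ is open and contains $\tp[x]_\F$, then there is a cell $B$ surrounding $x$ such that $\tp[x]_\F\sub\tp C\sub V$ for all closed $C$ with $[x]_\F\sub C\sub B$.
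\end{itemize}
Indeed, let $\nu=\hgt[x]_\F$. The cells surrounding $x$ are directed and have intersection $[x]_\F$. So one of them misses the compact set $X^{\nu+1}\cup(X^\nu\setminus V)$, and this cell works.

Call $\F$ \emph{full} if $0<|\F|\le\om_1$ and $\F$ separates the points of $\tp B$ for every $\F$-cell $B$. The points of each $\tp B$ are separated by at most $\om_1$ maps, and these extend over $X$. So, by closing off in $\om$ steps, every family of size $\le\om_1$ is contained in a full one. The union of a countable chain of full families is full.

List each full $\F$ in type $\om_1$, allowing repeats. Its first $\alpha$ members map $X$ into $[0,1]^\alpha$. Pull back a compatible metric to a pseudometric $\rho$ on $X$, and define
\[ T_{\F,\alpha}(a,b)=\tp N_\rho(a,b). \]

\begin{lemma}\label{l:full}
Let $\F$ be full and $x\in X$.

(a) The set $\tp[x]_\F$ consists of a single point, $t_\F(x)$.

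(b) If $\mathcal G\supseteq\F$ then $\hgt[x]_{\mathcal G}\le\hgt[x]_\F$. The inequality is strict if $\mathcal G$ separates $x$ from $t_\F(x)$.

(c) If $V$ is an open neighborhood of $t_\F(x)$ then, for all large $\alpha<\om_1$, the statement $t_\F(x)\in T_{\F,\alpha}(a,b)\sub V$ holds near $x$.
\end{lemma}
\begin{proof}
By $(\dagger)$, $\tp[x]_\F$ lies in the top of a cell, whose points are separated by $\F$. This gives (a), and (b) follows from (a). For (c), take $B$ from $(\dagger)$. Let $\alpha$ be large enough to include the maps defining $B$. Then $B$ contains a $\rho$-ball around $x$, so $x\in N_\rho(a,b)\sub B$ holds near $x$. Whenever $N_\rho(a,b)$ contains $x$ it contains $[x]_\F$, so $(\dagger)$ applies with $C=N_\rho(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sct}]
The one-point compactification $X$ of $\bigoplus_n X_n$ is weight-scattered. By Section~\ref{ssec:facts}, it suffices to show that $Y=\nabla X^\om$ is $D$. Extend $t_\F$ to $Y$ coordinatewise, and for $a,b\in Y$ put $T_{\F,\alpha}(a,b)=\nabla_n T_{\F,\alpha}(a(n),b(n))$. As there are only countably many coordinates, Lemma~\ref{l:full}(c) remains true for points of $Y$.

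Let $U$ be a neighbornet on $Y$. Shrinking it, assume $U(y)=\nabla_n\{w:g_{y,n}(w)>0\}$ for continuous maps $g_{y,n}:X\to[0,1]$. Fix a full family $\F_0$. For each full $\F$ and $y\in Y$, fix a full family $\F^y$ containing $\F$ and all the $g_{y,n}$. We apply Proposition~\ref{pr:crit} with $\pi$ the identity.

\smallskip
\emph{The families.} Let $s=(y_\eta)_{\eta<\xi}$ be a $U$-sequence and $a,b\in Y$. Starting from $\F_0$, define $\F_i$ for $i<\om_1$, taking unions at limits. Given $\F_i$, let $T_i=T_{\F_i,r(\xi)}(a,b)$. If $T_i\sub U(y_\eta)$ for some $\eta<\xi$, take the least such $\eta$ and set $\F_{i+1}=\F_i^{y_\eta}$. Otherwise stop, and put $\N(s,a,b)=\{T_i\}$. If the recursion never stops, put $\N(s,a,b)=\{\emptyset\}$.

\smallskip
\emph{The point $t$.} Now let $s=(y_\eta)_{\eta<\delta}$ be a $U$-sequence with $\operatorname{cf}\delta>\om$. Let $x\notin U(s)$, and fix a representative of $x$. Run a second recursion from $\mathcal G_0=\F_0$, again with unions at limits. Given $\mathcal G_i$, let $t_i=t_{\mathcal G_i}(x)$. If $t_i\notin U(s)$, stop. Otherwise let $\eta_i$ be least with $t_i\in U(y_{\eta_i})$, and set $\mathcal G_{i+1}=\mathcal G_i^{y_{\eta_i}}$.

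In the latter case $U(y_{\eta_i})$ contains $t_i$ but not $x$. So for some $n$ the family $\mathcal G_{i+1}$ separates $x(n)$ from $t_{\mathcal G_i}(x(n))$. By Lemma~\ref{l:full}(b), the ordinal $\hgt[x(n)]_{\mathcal G_i}$ drops at this step. For fixed $n$ these ordinals never increase, so they drop only finitely often. Hence the recursion stops at some $j<\om_1$. Put $t=t_j$, so that $t\notin U(s)$.

\smallskip
\emph{Verification of $(*)$.} Let $V_i=U(y_{\eta_i})$ for $i<j$, and $V_j=U(t)$. Recall that $Y$ is a $P$-space. By Lemma~\ref{l:full}(c) and \eqref{eq:r}, there are cofinally many $\xi<\delta$, above all the $\eta_i$, such that near $x$,
\[ t_i\in T_{\mathcal G_i,r(\xi)}(a,b)\sub V_i\quad\text{for all } i\le j. \]
For such $\xi,a,b$, consider the recursion defining $\N(s\rest\xi,a,b)$. Suppose $\F_i=\mathcal G_i$ and $i<j$. Then $T_i\sub U(y_{\eta_i})$, and no earlier $U(y_\eta)$ contains the point $t_i$ of $T_i$. So $\F_{i+1}=\mathcal G_{i+1}$. By induction $\F_j=\mathcal G_j$. Since $t\in T_j\setminus U(s)$, the recursion stops at $j$. Thus $\N(s\rest\xi,a,b)=\{T_j\}$ and $t\in T_j\sub U(t)$.
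\end{proof}

\section{Small Character}\label{sec:first}

Let $\le$ be the pointwise order on $2^\om$. Let $E$ be the set $2^\om$ where $z$ has basic neighborhoods $\{v\le z:v\rest k=z\rest k\}$, for $k\in\om$. This topology refines the usual one, and is zero-dimensional and first countable. Van Douwen and Kunen \cite{vDK} used it to find $S$-spaces. Let $\mathbb A$ be the double arrow, $[0,1]\times2$ with the lexicographic order topology. It is compact and first countable.

\begin{thr}\label{th:first}
It is consistent with ZFC that $\mathfrak d=\om_1$, $\mathfrak c=\om_2$, and

(a) $\nabla X^\om$ is not $D$, where $X=E\oplus2^\om$;

(b) $\square\mathbb A^\om$ is not normal.
\end{thr}

\subsection{A Special Family}
For $w,z\in(2^\om)^\om$ and $g\in\om^\om$, write $w\sim_g z$ if $w(n)\rest g(n)=z(n)\rest g(n)$ for almost all $n$. The classes of these equivalence relations give a base for $\nabla(2^\om)^\om$. Define $\tau(w,z)\in2^\om$ by setting $\tau(w,z)(n)=1$ exactly when $w(n)\le_{\rm lex}z(n)$. The symbol $=^*$ means equality for almost all $n$.

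\begin{prop}\label{pr:Z}
It is consistent that $\mathfrak d=\om_1$, $2^{\om_1}=\om_2$, and there are an unbounded $W\sub\om_2$ and points $z_\alpha\in(2^\om)^\om$, for $\alpha\in W$, with the following properties.
\begin{itemize}
\item[(Z1)] If $\alpha<\beta$, then $z_\beta(n)\not\le z_\alpha(n)$ for every $n$.
\item[(Z2)] If $w\ne^* z_\alpha$ for all $\alpha$, then there is a $g$ such that $w\not\sim_g z_\alpha$ for all $\alpha$.
\item[(Z3)] Every unbounded $D\sub W$ contains a $\beta$ such that, for each $g$, some $\alpha\in D\cap\beta$ has $z_\alpha\sim_g z_\beta$ and $z_\alpha(n)\le z_\beta(n)$ for all even $n$.
\item[(Z4)] For each $t\in2^\om$ there is a $g$ such that $\tau(z_\alpha,z_\beta)\ne^*t$ whenever $\alpha\ne\beta$ and $z_\alpha\sim_g z_\beta$.
\item[(Z5)] There is an $H\sub(2^\om)^\om$ of size $\om_1$ such that, for all $\alpha$ and $g$, some $v\in H$ has $v\sim_g z_\alpha$ and $z_\alpha(n)\le v(n)$ for all $n$.
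\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:first} from Proposition~\ref{pr:Z}]
By (Z1) the $z_\alpha$ are distinct mod finite. In particular $\mathfrak c=\om_2$.

(a) Let $X_n$ be $E$ for even $n$, and $2^\om$ for odd $n$. By (Z2), the set $Z=\{q(z_\alpha):\alpha\in W\}$ is closed in $\nabla_n X_n$, and so in $\nabla X^\om$. Assign to $q(z_\beta)$ the open subset of $Z$ consisting of those $q(z_\alpha)$ with $z_\alpha(n)\le z_\beta(n)$ for almost all even $n$. By (Z1) all such $\alpha$ are $\le\beta$. So every kernel is indexed by an unbounded set, and by (Z3) it is not discrete.

(b) Identifying $2^\om$ with the Cantor set makes $K=2^\om\times2$ a closed subspace of $\mathbb A$. A base at $(z,1)$ consists of the sets $\{(v,u)\ge_{\rm lex}(z,1):v\rest k=z\rest k\}$, and symmetrically at $(z,0)$. Write points of $\nabla K^\om$ as $[w,t]$, with $w\in(2^\om)^\om$ and $t\in2^\om$. Let $\mathbf 1$ be the constant sequence. The basic neighborhood of $[w,t]$ given by $g\in\om^\om$ contains $[z,\mathbf 1]$ exactly when $z\sim_g w$ and $\tau(w,z)=^*t$.

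Let $Z'=\{[z_\alpha,\mathbf 1]:\alpha\in W\}$. Every $[w,t]$ has a neighborhood containing at most one point of $Z'$: use (Z4) if $w=^*z_\alpha$ for some $\alpha$, and (Z2) if not. So $Z'$ is closed discrete, of size $\om_2$. By (Z5) it lies in the closure of $\{[v,\mathbf 1]:v\in H\}$. If this closure were normal, Jones' Lemma would give $2^{\om_2}\le2^{\om_1}=\om_2$. So $\nabla\mathbb A^\om$ is not normal. As $q$ is closed, neither is $\square\mathbb A^\om$.
\end{proof}

\subsection{The Forcing}
It remains to prove Proposition~\ref{pr:Z}. Assume GCH. The forcing modifies a countable support product of Silver forcing, and has side conditions as in the usual forcing for a Kurepa tree. Related products appear in \cite{BBD}, where Roitman's Model Hypothesis is shown to fail in side-by-side Sacks models.

Identify $(2^\om)^\om$ with $2^\Omega$, where $\Omega=\om\times\om$. Call elements of $\Omega$ \emph{positions}, and call $\{n\}\times\om$ \emph{column $n$}. A \emph{promise} is a triple $(g,S,t)$ with $g\in\om^\om$, $S\sub2^\Omega$ countable, and $t\in2^\om$.

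A condition $p\in\PP$ consists of a non-empty countable set $A^p\sub\om_2$, partial functions $p_\alpha$ from $\Omega$ to $2$ for $\alpha\in A^p$, and a countable set of promises. Say $\alpha\in A^p$ is \emph{free at $i$} if $p_\alpha(i)$ is undefined, and let $A^p_i$ be the set of such $\alpha$. We require:
\begin{itemize}
\item[(C1)] Each $A^p_i$ is finite. The sets $\Omega\setminus\operatorname{dom}p_\alpha$ differ pairwise by finite sets, and are infinite in every column.
\end{itemize}
Let $f^p(n)$ be the least $k$ such that $\min A^p$ is free at $(n,k)$. By (C1), any other member of $A^p$ gives the same function mod finite. Let $\bar p_\alpha\in2^\Omega$ extend $p_\alpha$ by zeros. We also require:
\begin{itemize}
\item[(C2)] If $\alpha\ne\beta$, then $\bar p_\alpha(n)\rest f^p(n)\ne\bar p_\beta(n)\rest f^p(n)$ for almost all $n$.
\item[(C3)] For each promise $(g,S,t)$ of $p$: $g\le^*f^p$; every $\bar p_\alpha$ is $\sim_g$-equivalent to a member of $S$; and $\tau(\bar p_\alpha,\bar p_\beta)\ne^*t$ whenever $\alpha\ne\beta$ and $\bar p_\alpha\sim_g\bar p_\beta$.
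\end{itemize}
Every total extension of $p_\alpha$ is $\sim_{f^p}$-equivalent to $\bar p_\alpha$. So (C2) and (C3) remain true with any total extensions in place of the $\bar p_\alpha$. They are also unaffected by changes at finitely many positions.

Put $r\le p$ if $A^r\supseteq A^p$, every promise of $p$ is a promise of $r$, $r_\alpha\supseteq p_\alpha$ for $\alpha\in A^p$, and:
\begin{itemize}
\item[(O)] for each position $i$, the map $\alpha\mapsto r_\alpha(i)$ on $A^p_i$ is either nowhere defined, or everywhere defined and non-decreasing.
\end{itemize}
This relation is transitive. To \emph{fill} $p$ at $i$ is to give the members of $A^p_i$ non-decreasing values at $i$. Filling at a set of positions which is finite in each column gives a stronger condition. In particular we can make $f^p$ as large as we wish.

For any $t\in2^\om$, we also get a stronger condition by adding the promise
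\begin{equation}\label{eq:promise}
(f^p,\{\bar p_\alpha:\alpha\in A^p\},t),
\end{equation}
because (C2) makes the last clause of (C3) vacuous.

Call $p$ and $p'$ \emph{twins} if they have the same promises; $R<A^p\setminus R<A^{p'}\setminus R$, where $R=A^p\cap A^{p'}$; and there is an order isomorphism $\alpha\mapsto\alpha'$ from $A^p$ to $A^{p'}$ with $p_\alpha=p'_{\alpha'}$.

\begin{lemma}\label{l:twins}
Twins $p,p'$ have a common extension $r$ such that, for every $\alpha\in A^p$ and every position $i$ in an even column, either $\alpha,\alpha'\in A^r_i$, or $r_\alpha(i)$ and $r_{\alpha'}(i)$ are both defined and $r_\alpha(i)\le r_{\alpha'}(i)$.
\end{lemma}
\begin{proof}
There are only countably many promises. So there is a $c\in2^\om$, equal to $1$ at even $n$, such that $c\ne^*t$ and $1-c\ne^*t$ for every promise $(g,S,t)$. Form the union of $p$ and $p'$. At each position $(n,f^p(n))$, give value $0$ to the free members of $R$, value $1-c(n)$ to those of $A^p\setminus R$, and value $c(n)$ to those of $A^{p'}\setminus R$. Call the result $r$.

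Then (C1) holds, (O) holds for both $p$ and $p'$, and the assertion about even columns is clear. The first two clauses of (C3) are inherited. So are (C2) and the last clause of (C3) for all pairs except $\{\alpha,\alpha'\}$ with $\alpha\in A^p\setminus R$. For such a pair and almost all $n$, the first difference in column $n$ is at $(n,f^p(n))$. This gives (C2). It also gives $\tau(\bar r_\alpha,\bar r_{\alpha'})=^*c$ and $\tau(\bar r_{\alpha'},\bar r_\alpha)=^*1-c$, which completes (C3).
\end{proof}

By CH, there are only $\om_1$ isomorphism types of conditions, even with a distinguished member of $A^p$. So the $\Delta$-system lemma finds twins in any $\om_2$-sequence of conditions, and $\PP$ has the $\om_2$-chain condition.

\begin{lemma}\label{l:fusion}
Let $M$ be a countable elementary submodel of a large $H(\chi)$, with $\PP,p\in M$. There is an $r\le p$ with $A^r\sub M$ such that, for each dense open $\mathcal D\in M$, a finite subset of $\mathcal D\cap M$ is predense below $r$.
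\end{lemma}
\begin{proof}
\noindent{\bf Claim:} given a condition $u$, a finite $e\sub\Omega$ and a dense open $\mathcal D$, there is a $u'\le u$ such that $A^{u'}_i=A^u_i$ for $i\in e$, and every filling of $u'$ at $e$ is in $\mathcal D$.

There are finitely many ways to fill $u$ at $e$. Use one of them, extend into $\mathcal D$, and fill at $e$ again so that nothing is free there. Now erase the values at the finitely many pairs $(\alpha,i)$ with $i\in e$ and $\alpha\in A^u_i$. The result extends $u$ and has the same free ordinals at each $i\in e$. Filling it in the chosen way gives a member of $\mathcal D$. Treat the remaining ways in turn; the earlier ones stay in $\mathcal D$ because it is open. This proves the claim. Note that the fillings of $u'$ at $e$ are predense below $u'$.

\medskip
List the dense open sets in $M$ as $\mathcal D_k$, the positions as $j_k$, and the members of $M\cap\om_2$ as $\beta_k$, for $k\in\om$. Let $(n_k)_k$ take each value in $\om$ infinitely often. Start with $p^0=p$ and $e_0=\emptyset$.

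Given $p^k\in M$ and a finite $e_k$, use (C1) to choose a position $i_k\notin e_k$ in column $n_k$ at which all members of $\{\beta_0,\dots,\beta_k\}\cap A^{p^k}$ are free. If $j_k\notin e_k\cup\{i_k\}$, fill at $j_k$. Put $e_{k+1}=e_k\cup\{i_k,j_k\}$. Obtain $p^{k+1}$ by applying the claim, inside $M$, with $e_{k+1}$ and $\mathcal D_k$.

Let $r$ be the union of the $p^k$. Once a position $i$ is in $e_k$, the finite set $A^{p^k}_i$ never changes. So every $A^r_i$ is finite. Each member of $A^r$ is free only at positions $i_k$, and is free at almost all of them. Thus (C1) holds. Each instance of (C2) or (C3) is inherited from some $p^k$, and $r\le p^k$ for all $k$. The fillings of $p^{k+1}$ at $e_{k+1}$ form the required subset of $\mathcal D_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:Z}]
By Lemma~\ref{l:fusion}, $\PP$ is proper, and every member of $\om^\om$ in the extension is dominated by one in the ground model $V$. With the chain condition, this shows that cardinals are preserved and $\mathfrak d=\om_1$. Since $|\PP|=\om_2$, counting nice names gives $2^{\om_1}=\om_2$.

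For a generic $G$, put $W=\bigcup_{p\in G}A^p$, and let $z_\alpha$ be the union of the $p_\alpha$ for $p\in G$. By filling, each $z_\alpha$ is total. Each condition has twins with $R=\emptyset$ arbitrarily high in $\om_2$, so $W$ is unbounded by Lemma~\ref{l:twins}.

(Z1). Let $\alpha<\beta$ be in $A^p$. Both are free at some position in column $n$. Fill it with $0$ below $\beta$, and $1$ from $\beta$ on. Now use density.

(Z2). Let $p$ force that $\dot w\ne^*z_\alpha$ for all $\alpha$. Take $r$ from Lemma~\ref{l:fusion}, with $\dot w\in M$. Fill $r$ so that $f=f^r$ eventually dominates every function in $M\cap\om^\om$, and add a promise for $r$ of the form \eqref{eq:promise}. Suppose $G$ contains the resulting condition. For each $\alpha\in A^r$ there is a $g\in V$ with $w\not\sim_g z_\alpha$. As $\alpha\in M$ and $r$ is $M$-generic, there is such a $g$ in $M$. So $w\not\sim_f z_\alpha$. By the promise, every $z_\beta$ is $\sim_f$-equivalent to some $z_\alpha$ with $\alpha\in A^r$. Hence $f$ is as required.

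(Z3). Suppose $p$ forces that $\dot D$ is a counterexample. Then each $\beta\in\dot D$ has a function $g$ witnessing its failure, and by enlarging $g$ we may take it in $V$. So for $\om_2$ many $\beta$ there are $p^\beta\le p$ and $g_\beta\in V$ such that $p^\beta$ forces that $\beta\in\dot D$ with witness $g_\beta$. We may assume $\beta\in A^{p^\beta}$ and $g_\beta\le f^{p^\beta}$. Find $\alpha<\beta$ such that $p^\alpha,p^\beta$ are twins with $\alpha'=\beta$. The extension from Lemma~\ref{l:twins} forces $\alpha\in\dot D$ and $z_\alpha\sim_{g_\beta}z_\beta$. By (O), it also forces $z_\alpha(n)\le z_\beta(n)$ for all even $n$. This contradicts the choice of $g_\beta$.

(Z4). If $t\in V$, then by density some member of $G$ has a promise $(g,S,t)$, and this $g$ works. If $t\notin V$ there is nothing to prove, since by (C2) every $\tau(z_\alpha,z_\beta)$ is in $V$.

(Z5). Let $H=(2^\om)^\om\cap V$. We may assume $g\in V$. By filling, the sequence $(z_\alpha(n)\rest g(n))_n$ is in $V$. Extend each of its terms by ones to get $v$.
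\end{proof}

The factor in Theorem~\ref{th:first}(a) is not compact, and part (b) concerns normality. So one consistency result of \cite{BG} is not settled here.

\begin{ques}
Does ZFC prove that $\square X^\om$ is $D$ for every compact first countable $X$? Does it prove this for $X=\mathbb A$?
\end{ques}

\end{document}
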